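\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantized optical ratchets of unlimited range\\
with discrete and continuous cavity solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a single flat holding beam of constant intensity, whose inclination is periodic, arbitrarily small and zero on average, can carry a cavity soliton over an unlimited distance. The displacement per period is exactly quantized and does not depend on the starting point. The effect exists for every stable symmetric soliton of a continuous Kerr cavity and persists in strongly coupled arrays. It requires a beam that pauses: in an array, adiabatic or biharmonic shaking cannot sustain transport, and the largest range attainable with $M$ harmonics is exponential in $M$.
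\end{abstract}

\noindent
A driven nonlinear resonator can hold a bright or a dark spot on a uniform background. Such cavity solitons have long been studied as movable optical bits, see the review in Ref.~\cite{Oppo}. They occur in continuous Kerr cavities, described by the Lugiato--Lefever equation \cite{LL}, and in arrays of coupled resonators \cite{Peschel}. A phase gradient of the holding beam sets them in motion \cite{Firth,Maggipinto,Egorov}. They can therefore be dragged by a moving pattern written on the pump \cite{Jang}, and stable pulses locked to a traveling periodic pump were recently constructed rigorously \cite{BdR}. Quantized displacements of dissipative solitons in a sliding potential have been found numerically \cite{Cao}. In all these schemes the direction is set by a constant bias or by a moving pattern.

A ratchet needs neither. Kinks are rectified by zero-mean forces of suitably low symmetry \cite{Kinks}, and on a lattice their velocity can lock to the drive \cite{ZS}. Gorbach, Denisov and Flach \cite{GDF} brought the ratchet concept to cavity solitons, which carry no topological charge. They identified the symmetry that has to be broken and observed directed motion in simulations of an array under a slowly shaken beam. Their adiabatic mechanism relies on discreteness and gives no current in a continuous cavity. Later studies of ratchet motion of nontopological solitons used simulations and collective coordinates \cite{Later}. To our knowledge, it has not been established whether a shaken beam can keep a soliton moving indefinitely.

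In this Letter we answer this question in the model of Ref.~\cite{GDF}. Result (I) is a second necessary condition for transport, which the drives proposed there violate. Result (II), the main one, provides drives with unlimited range and exactly quantized velocity, both in arrays and in the continuum. Result (III) determines how the range grows with the number of harmonics.

The field in the $n$th resonator obeys \cite{Peschel,GDF}
\begin{equation}\label{model}
\dot A_n=-A_n+i\left[(\Delta+\alpha|A_n|^2)A_n+C(A_{n+1}+A_{n-1}-2A_n)\right]-iF_n ,
\qquad F_n=a\,e^{i\phi(\tau)n}.
\end{equation}
Here $n\in\mathbb Z$, the time $\tau$ is in units of the photon lifetime, $\Delta$ is the detuning, $\alpha=\pm1$, and $C>0$ is the coupling. The beam has amplitude $a>0$ and a $T$-periodic tilt $\phi$. Below, $K$ denotes constants that may change from line to line.

We begin with the obstruction. A turning beam shifts the pump frequency at site $n$ by $n\dot\phi$, so distant resonators are driven far from resonance. The following bound makes this precise.

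\medskip\noindent
(I) \emph{Let $\phi$ be piecewise continuously differentiable, and let $\chi(\tau)=1$ when $\dot\phi(\tau)=0$ and $\chi(\tau)=0$ otherwise. Every solution of Eq.~\eqref{model} with bounded initial data satisfies
\begin{equation}\label{far}
|A_m(\tau)|\le aW\int_0^\infty e^{-s/2}\chi(\tau-s)\,ds+Ke^{-\tau/2}+\zeta_m,
\qquad W=(1+16C^2)^{1/4},
\end{equation}
where $\zeta_m$ does not depend on $\tau$ and tends to zero as $|m|\to\infty$.}
\medskip

To prove it, define $\mu$ by $4C\sinh(\mu/2)=1$ and put $\|B\|_{(m)}^2=\sum_np_n|B_n|^2$ with $p_n=e^{-\mu|n-m|}$. Then $\sum_np_n=W^2$. Let $B$ be a spatially bounded solution of
\[
\dot B_n=-B_n+i\left[r_nB_n+C(B_{n+1}+B_{n-1})\right]+E_n
\]
with real $r_n(\tau)$. The term with $r_n$ does not contribute to $\frac12\frac{d}{d\tau}\|B\|_{(m)}^2$. Since $|p_{n+1}-p_n|=2\sinh(\mu/2)\sqrt{p_np_{n+1}}$, the coupling contributes at most $C\sum_n|p_{n+1}-p_n||B_nB_{n+1}|\le\frac12\|B\|_{(m)}^2$. Hence
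\begin{equation}\label{local}
\|B(\tau)\|_{(m)}\le e^{-\tau/2}\|B(0)\|_{(m)}+\int_0^\tau e^{-s/2}\|E(\tau-s)\|_{(m)}\,ds .
\end{equation}
We take $r_n=\Delta-2C+\alpha|A_n|^2$. The choice $B=A$ shows that, for any pump with $|F_n|\le a$, the solution exists for all times and
\begin{equation}\label{apriori}
|A_m(\tau)|\le W\max\{2a,\ \sup\nolimits_n|A_n(0)|\}.
\end{equation}
Next we subtract the field that the moving beam would build up in empty, uncoupled, resonant cavities,
\begin{equation}\label{G}
G_n(\tau)=-ia\int_0^\infty e^{-s}\,[1-\chi(\tau-s)]\,e^{i\phi(\tau-s)n}\,ds,
\qquad g_n=\sup_\tau|G_n(\tau)|\le a .
\end{equation}
For $B=A-G$ one has $E_n=-i\chi F_n+i[r_nG_n+C(G_{n+1}+G_{n-1})]$. Equations \eqref{local} and \eqref{apriori} now give \eqref{far} with $\zeta_m=K\|g\|_{(m)}$, and $K$ does not depend on the waveform. On each maximal interval where $\dot\phi$ is continuous and nonzero, we use $\phi$ as the integration variable in \eqref{G}. The contribution of that interval is the Fourier transform of an integrable function, so it vanishes as $|n|\to\infty$. By dominated convergence $G_n(\tau)\to0$. The convergence is uniform in $\tau$, because $G_n$ is periodic and $|\dot G_n|\le2a$. Thus $g_n\to0$ and $\zeta_m\to0$, which proves (I). For several beams their contributions to $G$ and $E$ are added.

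Suppose that an excitation escapes to infinity while keeping an amplitude of at least $\rho>0$. For a dark soliton, $\rho$ refers to the adjoining background. At the end of an uninterrupted sweep of duration $\tau_s$, the first term in \eqref{far} is at most $2aWe^{-\tau_s/2}$. Every sweep must therefore obey
\begin{equation}\label{sweep}
\tau_s\le2\ln(2aW/\rho).
\end{equation}
For $C=15$, $a^2=3.3$ and $\rho=1$ this is less than seven photon lifetimes. Any smooth nonconstant waveform violates \eqref{sweep} in the adiabatic limit. For the biharmonic and two-beam drives of Ref.~\cite{GDF}, $\chi=0$ almost everywhere at any frequency. The light is then confined around the axis $n=0$, and a surviving soliton has zero long-time velocity. This does not conflict with simulations near the axis: in the single-beam example of Ref.~\cite{GDF}, the shift $|n\dot\phi|$ stays below unity for $|n|<1300$.

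We turn to drives that do sustain transport. Put $h=C^{-1/2}$, $x=hn$ and $\phi=hk$. Equation~\eqref{model} becomes
\begin{equation}\label{scaled}
\dot A=-A+i\left[D_hA+(\Delta+\alpha|A|^2)A\right]-iF,\qquad F=a\,e^{ik(\tau)x}+f(x,\tau),
\end{equation}
where $D_h$ is the second difference quotient and $f$ is a possible error of the pump. The continuous cavity is included as $h=0$, with $D_0=\partial_x^2$.

Let $U(x)$ be an even, nonconstant, stationary solution for $h=0$ and $F=a$, which converges exponentially to a constant $U_\infty$. Write $U_X=U(x-X)$ and $I=|U_\infty|^2$. The linearization about $U_X$ is the real-linear operator
\begin{equation}\label{lin}
\cL v=-v-iHv,\qquad Hv=-D_hv-\Delta v-\alpha\left(2|U_X|^2v+U_X^2\bar v\right).
\end{equation}
We call $U$ a \emph{stable soliton} if the two usual conditions hold at $h=0$. First, the background is modulationally stable,
\begin{equation}\label{MI}
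I^2-(\Delta+2\alpha I-\lambda)^2<1\qquad\text{for all }\lambda\ge0 .
\end{equation}
Second, the only eigenvalue of $\cL$ with nonnegative real part is the translational eigenvalue $0$, and it is algebraically simple.

Such solitons are known to exist. Let $\alpha=1$, fix $a^2/|\Delta|>8/\pi^2$, and let $\Delta$ be sufficiently large and negative. After rescaling, Theorems~1 and~2 of Bengel \cite{Bengel} give an even soliton with $I=O(1/|\Delta|)$ and
\begin{equation}\label{bright}
U\simeq-ie^{i\theta_0}\sqrt{2|\Delta|}\,\operatorname{sech}\big(\sqrt{|\Delta|}\,x\big),
\qquad \cos\theta_0=\frac{\sqrt{8|\Delta|}}{\pi a},\quad 0<\theta_0<\frac\pi2 .
\end{equation}
Its spectrum consists of the simple eigenvalues $0$ and $-2$ and of points with real part $-1$.

Two norms are needed, one for localized disturbances and one for ripples of the background. Let $\langle u,v\rangle=\Re\,h\sum\bar uv$, with the sum replaced by an integral at $h=0$. Let $\|\cdot\|_0$ be the corresponding norm, and $\|v\|_1^2=\|v\|_0^2-\langle D_hv,v\rangle$ the $H^1$ norm. For a superposition of plane waves $b=\int e^{ikx}d\hat b(k)$, where $\hat b$ is a complex measure, put $\|b\|_F=\int(1+|k|)\,d|\hat b|$. Finally,
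\[
\|v\|=\inf\{\|u\|_1+\|b\|_F:\ v=u+b\}.
\]
Uniformly in $0\le h\le1$ one has $\sup|v|\le K\|v\|$ and $\|uv\|\le K\|u\|\|v\|$. The group $e^{i\tau D_h}$ preserves all these norms, so Eq.~\eqref{scaled} is locally well posed in $\|\cdot\|$. Time integrals of the pump are understood pointwise in $x$, with $\hat f$ depending measurably on $\tau$. The main result reads as follows.

\medskip\noindent
(II) \emph{Let $U$ be any stable soliton, and let $k_{\max}>0$ and $\kappa_0>0$ be arbitrarily small. There are positive numbers $q,T,h_0,\delta$ and a $T$-periodic step function $k(\tau)$ with the following properties. The values of $k$ are integer multiples of $q$, they obey $|k|\le k_{\max}$, and opposite values are taken for equal times. Let $0\le h\le h_0$ and $\int_\tau^{\tau+T}\|f\|_F\le\delta$ for all $\tau$. If $\|A-U_{X_0}\|\le\delta$ at some initial time, for some $X_0\in\mathbb R$, then at all later times
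\begin{equation}\label{main}
\|A(\tau)-U_{X(\tau)}\|\le\kappa_0,\qquad X(\tau)=\frac{2\pi}{qT}\,\tau+O(1).
\end{equation}}

The beam that we construct stays at normal incidence most of the time and is flicked briefly to other angles. The proof shows in turn that the field relaxes between flicks, that each flick shifts the soliton by a computable amount, and that a suitable order of flicks locks the motion.

Let $S(\tau)=e^{\tau\cL}$. Let $w$ be the adjoint neutral mode at $h=X=0$, so that $\cL^*w=0$ and $\langle w,U'\rangle=1$, and put $\ell(v)=\langle w_X,v\rangle$. The relaxation estimate is
\begin{equation}\label{relax}
\|S(\tau)v-\ell(v)U_X'\|\le\left(Ke^{-\eta\tau}+K_\tau h^{1/3}\right)\|v\| .
\end{equation}
Here $0<\eta<1$, $K_\tau$ is a nondecreasing function of $\tau$, and no constant depends on $X$ or on $h\le1$.

Its derivation uses two facts. The first concerns the operator $\cL_\infty$ obtained by replacing $U_X$ with $U_\infty$. On each Fourier component of $(\Re v,\Im v)$ it acts as a $2\times2$ matrix $-1+N$. With $d=\Delta+2\alpha I-\lambda$, where $\lambda\ge0$ is the symbol of $-D_h$, one finds $N^2=\nu^2=I^2-d^2$ and $|N|\le|d|+I$. Thus $e^{\tau N}=\cosh\nu\tau+N\nu^{-1}\sinh\nu\tau$. By \eqref{MI}, $\sup_\lambda\nu^2<1$, and $|N|/|\nu|$ is bounded for large $\lambda$. Hence $S_\infty(\tau)=e^{\tau\cL_\infty}$ is bounded by $Ke^{-\eta\tau}$ in all our norms. Moreover,
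\begin{equation}\label{duh}
S(\tau)=S_\infty(\tau)+\int_0^\tau S(\tau-s)\,Z\,S_\infty(s)\,ds ,
\end{equation}
where $Z=\cL-\cL_\infty$ multiplies $v$ and $\bar v$ by smooth, exponentially localized functions.

The second fact is a damping estimate, of the type used for periodic waves in Ref.~\cite{HJPR}. Since $H$ is symmetric, $\dot v=\cL v$ implies $\frac{d}{d\tau}\langle Hv,v\rangle=-2\langle Hv,v\rangle$. The form $\langle Hv,v\rangle$ differs from $\|v\|_1^2$ by at most $K\|v\|_0^2$, and therefore
\begin{equation}\label{damp}
\|S(\tau)v\|_1\le Ke^{-\tau}\|v\|_1+K\|S(\tau)v\|_0 .
\end{equation}

Take first $h=0$ and $v\in H^1$. The operator $Z$ is compact from $H^1$ to $L^2$, and so is the integral in \eqref{duh}. By \eqref{damp}, for a large $\tau$ the operator $S(\tau)$ has norm at most $1/2$ on a closed subspace of $H^1$ of finite codimension. The semigroup is thus quasi-compact. Such a semigroup is the sum of an exponentially decaying part and a finite-dimensional part belonging to the eigenvalues with nonnegative real part \cite[Theorem V.3.7]{EN}. Stability then gives the existence of $w$, and \eqref{relax} in the norm $\|\cdot\|_1$. The function $w$ is odd, because it is unique and $U'$ is odd. It decays exponentially with all its derivatives, because by \eqref{MI} the equation $\cL_\infty^*w=0$ has no plane-wave solutions.

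Now let $h>0$ and $\|v\|_1=1$. Split $v=v_<+v_>$ at the wave number $\Lambda=h^{-1/3}$. Then $\|v_>\|_0\le K/\Lambda$, so $\|S(\tau)v_>\|_0$ and $|\ell(v_>)|$ are at most $K_\tau h^{1/3}$. Extend $v_<$ to a band-limited function on the line, and let $z(\tau)$ be its evolution at $h=0$. Its $H^5$ norm is at most $K_\tau\Lambda^4$. The symbols of $D_h$ and $\partial_x^2$ differ by at most $h^2k^4/12$, and restriction to the lattice is uniformly bounded in $H^1$. Hence $z$ solves the linearized lattice equation up to a residual $K_\tau h^2\Lambda^4$, and
\[
\|S(\tau)v_<-z(\tau)\|_0\le K_\tau h^{2/3}.
\]
The case $h=0$ applies to $z$, and the sum $\ell(v_<)$ differs from the corresponding integral by $O(h)$. This proves \eqref{relax} with $\|\cdot\|_0$ on the left. To pass to $\|\cdot\|_1$, apply \eqref{damp} to $v-\ell(v)U_X'$. Here $\|\cL U_X'\|_1=O(h^2)$, so that $\|S(\tau)U_X'-U_X'\|_1\le K_\tau h^2$.

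It remains to treat $v=b$ with $\|b\|_F=1$. In \eqref{duh} we have $\|ZS_\infty(s)b\|_1\le Ke^{-\eta s}$, so the estimate just proved applies under the integral. It gives $S(\tau)b=cU_X'$ with a bounded real $c$, up to an error $K(1+\tau)e^{-\eta\tau}+K_\tau h^{1/3}$. Apply $\ell$ to this relation. Since $\cL^*w_X$ is $O(h^2)$ and exponentially localized, $\ell(S(\tau)b)=\ell(b)+O(K_\tau h^2)$. Also $\ell(U_X')=1+O(h)$. Thus $c=\ell(b)$ within the same error. A slight reduction of $\eta$ completes the proof of \eqref{relax}.

We can now follow a single flick. Let $\kappa\le\min(\kappa_0,1/4)$ be a positive number, to be fixed later. Choose first $\tau_*\ge2$ and then $h_*$ so that the bracket in \eqref{relax} is at most $\kappa$ for $\tau_*-1\le\tau\le\tau_*$ and $h\le h_*$. Divide time into slots of length $\tau_*$. In each slot the beam has a tilt $k$, with $|k|\le1$, during the initial time $\epsilon\ll1$, and zero tilt afterwards. Set $h_0=\min(h_*,\epsilon)$ and $\delta=\epsilon^2$. In what follows $K$ is independent of $\kappa$, $\tau_*$ and $\epsilon$, while $K_*\ge1$ may depend on $\tau_*$.

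Let $A=U_X+v$ at the start of a slot. The difference $y=A-U_X$ obeys
\[
\dot y=\cL y+b_k\,\mathbf 1_{[0,\epsilon]}(\tau)-if+O(h^2)+O(\|y\|^2),\qquad b_k=-ia(e^{ikx}-1),
\]
as long as $\|y\|\le1$. The point of using flicks is that $\|b_k\|\le3a$ wherever the soliton is. For small $\|v\|+\epsilon$, Gronwall's inequality gives $\|y\|\le K_*(\|v\|+\epsilon)$ throughout the slot. At its end,
\[
y=S(\tau_*)v+\int_0^\epsilon S(\tau_*-s)b_k\,ds+O\big(K_*(\|v\|+\epsilon)^2\big).
\]
Define the new position $X_+=X-\ell(v+\epsilon b_k)$ and the new remainder $v_+=A-U_{X_+}$. Equation~\eqref{relax} and Taylor's formula for $U_{X_+}$ yield
\begin{align}
\|v_+\|&\le\kappa(\|v\|+K\epsilon)+K_*(\|v\|+\epsilon)^2,\label{vmap}\\
|X_+-X-\epsilon\,u_k(X)|&\le K(\|v\|+\epsilon^2).\label{xmap}
\end{align}
Here $u_k$ is the value of $-\ell(b_k)$ at $h=0$, the familiar projection on the neutral mode \cite{Maggipinto}. Since $w$ is odd,
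\begin{equation}\label{mob}
u_k(X)=\Re\left[\gamma(k)e^{ikX}\right],\qquad \gamma(k)=-a\int\bar w(x)\sin kx\,dx .
\end{equation}

These estimates can be iterated forever. If $\|v\|+\epsilon\le\kappa/K_*$, then $\|y\|\le\kappa$ in the slot, and \eqref{vmap} gives $\|v_+\|\le\frac12\|v\|+K\kappa\epsilon$. At the first slot boundary after the initial time, $\|v_0\|\le2K_*\epsilon$. For small $\epsilon$, induction shows that after $m$ further slots
\begin{equation}\label{vbound}
\|v_m\|\le2^{-m}\|v_0\|+2K\kappa\epsilon .
\end{equation}
This proves the first part of \eqref{main} for any sequence of flicks.

By \eqref{xmap}, the positions follow a perturbed Euler scheme with step $\epsilon$ for
\begin{equation}\label{ode}
dX/ds=u_{k(s)}(X),
\end{equation}
where $s$ is the accumulated flick time. Consider a fixed piecewise constant schedule $k(s)$ of total length $\Sigma$, with stage durations that are multiples of $\epsilon$. Repeat it periodically, so that $T=\tau_*\Sigma/\epsilon$, and let $P$ be the period map of \eqref{ode}. By \eqref{vbound} and $\|v_0\|\le\kappa$, the errors in \eqref{xmap} add up to at most $K(1+\Sigma)(\kappa+\epsilon)$ in any period. The discrete Gronwall inequality gives
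\begin{equation}\label{shadow}
\big|X\big((j+1)T\big)-P\big(X(jT)\big)\big|\le K_\Sigma(\kappa+\epsilon)
\end{equation}
for every full period $j$, with $K_\Sigma$ independent of $\kappa$, $\tau_*$ and $\epsilon$.

To design the schedule we need only one property of $\gamma$, which follows from Galilean invariance. At $h=X=0$, direct substitution and the equation for $U$ give $\cL(ixU)=-ax-2U'$. Pairing with $w$, we obtain
\begin{equation}\label{gal}
\Re\gamma_0=2,\qquad \gamma_0=\gamma'(0),
\end{equation}
for every stable soliton, bright or dark. Fix an integer $J\ge4\pi|\gamma_0|$. Take $q$ so small that $Jq\le\min(1,k_{\max})$ and $|\gamma(k)/k-\gamma_0|\le1/2$ for $0<|k|\le Jq$, and put $L=2\pi/q$. By Dirichlet's approximation theorem, for each $X$ there is a tilt $k\in\{q,2q,\dots,Jq\}$ with $|e^{ikX}-1|\le2\pi/J$. For that tilt,
\[
u_k(X)/k\ge2-\tfrac12-2\pi|\gamma_0|/J\ge1 .
\]
By compactness, $[0,L]$ splits into finitely many closed intervals, on each of which one of these $u_k$ is positive. Applying them in turn, we steer a reference solution of \eqref{ode} from $0$ to $L$.

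Each of the $2J$ functions $u_k$ with $k=\pm q,\dots,\pm Jq$ is a nonzero sinusoid. It has a sink in $[0,L]$, that is, a zero with slope $-|k\gamma(k)|<0$. When the reference solution reaches this sink, we insert a waiting stage with tilt $k$, which does not move it. We choose the waiting times so that all $2J$ tilts are used for the same large total time. Then $P(0)=L$, and $P'(0)=\exp\int u'_{k(s)}ds<1$ because the waiting stages dominate the integral. Hence there are $\xi,\beta>0$ with
\begin{equation}\label{trap}
P(-\xi)>L-\xi+\beta,\qquad P(\xi)<L+\xi-\beta .
\end{equation}
These strict inequalities survive a small change that makes all durations rational and keeps the $2J$ totals equal.

With the schedule fixed, choose $\kappa$, then $\tau_*$ and $h_*$, and then a small $\epsilon$ dividing all durations, so that the right side of \eqref{shadow} is below $\beta$. The map $P$ is increasing and satisfies $P(X+L)=P(X)+L$. For any integer $m$, Eqs.~\eqref{shadow} and \eqref{trap} therefore imply
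\begin{align*}
X(jT)\ge mL-\xi\ &\Longrightarrow\ X\big((j+1)T\big)\ge(m+1)L-\xi,\\
X(jT)\le mL+\xi\ &\Longrightarrow\ X\big((j+1)T\big)\le(m+1)L+\xi .
\end{align*}
Every position has a barrier of the first kind within a distance $L$ on its left, and one of the second kind within $L$ on its right. Both barriers advance by exactly $L$ per period. The displacement over $j$ full periods thus differs from $jL$ by at most $L$. The motion within a period is bounded by \eqref{xmap}, and (II) is proved.

In the units of Eq.~\eqref{model} the tilts are multiples of $\phi_0=qh$, and the mean velocity is
\begin{equation}\label{vel}
V=\frac{2\pi}{\phi_0T}.
\end{equation}
The number $2\pi/\phi_0$ of sites per period need not be an integer, so the motion is locked to the beam and not to the lattice. Reversing all tilts reverses $V$. Small errors of the pump amplitude or overall phase are included in $f$ and leave $V$ unchanged. The same holds if the jumps of $k$ are smoothed by a narrow convolution, since then $\|f\|_F\le4a$ during a short time and $f=0$ otherwise. An infinitely differentiable zero-mean tilt therefore also gives \eqref{vel}. Note that the adiabatic formula $V=T^{-1}\int_0^T\mathcal V[\phi(\tau)]d\tau$ of Ref.~\cite{GDF} gives zero for the drive of (II), whatever the odd velocity--tilt curve $\mathcal V$ may be. The current comes entirely from the order of the flicks. The soliton is handed from one array of traps to the next, much as colloidal particles are in optical peristalsis \cite{Koss}, although here the beam is a single plane wave at every instant.

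In a range of parameters three tilts are enough. Write $\gamma_0=|\gamma_0|e^{-i\theta}$ and $\sigma=\pi/2+\theta$. For small $k$ of either sign, the sinks of $u_k$ lie at $kX=\sigma+O(k^2)$ modulo $2\pi$, and each attracts all points closer than $\pi/|k|$. Let $0<\theta<\pi/6$. Long stages with tilts $-q$, $-2q$ and $q$ then move $qX$, up to small corrections, along
\begin{equation}\label{three}
\sigma\ \longrightarrow\ 2\pi-\sigma\ \longrightarrow\ 2\pi-\sigma/2\ \longrightarrow\ 2\pi+\sigma ,
\end{equation}
because the three steps are shorter than $\pi$, $\pi/2$ and $\pi$, respectively. This gives \eqref{trap} with the origin moved to $\sigma/q$, and hence \eqref{main}. The mean tilt vanishes if the numbers of flicks are in the ratio $1:1:3$.

For the solitons \eqref{bright}, $\theta\to\theta_0$ as $\Delta\to-\infty$. Indeed, $\cL^*w=0$ reads $H(iw)=w$. In the variable $\sqrt{|\Delta|}\,x$, the operator $H/|\Delta|$ differs by $o(1)$ in norm from the corresponding operator of the undamped, undriven soliton. On odd functions the latter has an isolated simple zero eigenvalue, whose eigenfunction is the derivative of that soliton. After a real normalization, $w$ therefore converges in $H^2$ to $e^{i\theta_0}\operatorname{sech}'$. Its first moment converges too, since the equation gives $(|w|^2)''\ge|w|^2$ outside a fixed interval and hence uniform exponential decay. Equations \eqref{mob} and \eqref{gal} now give $\theta\to\theta_0$. The cycle \eqref{three} thus works at large detuning for any fixed ratio $8<\pi^2a^2/|\Delta|<32/3$.

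Finally we ask how far a soliton can be carried by a drive with $M$ harmonics, that is, by a trigonometric polynomial $\phi$ of degree at most $M$.

\medskip\noindent
(III) \emph{Fix the parameters of Eq.~\eqref{model}, the period $T$, a level $\rho>0$, a bound on the initial field and a positive lower bound on $\Omega=\max|\dot\phi|$. There are $c_2$ and $\tau_0$ such that every drive with $M$ harmonics gives $|A_n(\tau)|<\rho$ for $|n|\ge e^{c_2M}$ and $\tau\ge\tau_0$. Conversely, for the soliton and period of} (II) \emph{and any $0<h\le h_0$, there is $c_1>0$ such that, for all large $M$, some zero-mean drive with $M$ harmonics carries the soliton over $e^{c_1M}$ sites.}
\medskip

For the upper bound we use the Tur\'an--Nazarov inequality \cite{Nazarov}. It states that $\max|p|\le(c_0T/|Y|)^{2M}\sup_Y|p|$ for a trigonometric polynomial $p$ of degree at most $M$ and a measurable set $Y\subset[0,T]$, with an absolute constant $c_0$. For $0<s<1$, the times at which $|\dot\phi|\le\Omega s^{2M}$ thus have measure at most $c_0Ts$ per period. The rest of any interval of length at most $T$ splits into at most $7M$ pieces on which $\dot\phi$ is monotone. On each piece, integration by parts bounds $|\int e^{in\phi}d\tau|$ by $4/(|n|\Omega s^{2M})$. Summing over periods in \eqref{G}, we get
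\[
g_n\le\frac{a}{1-e^{-T}}\left[c_0Ts+\frac{28M}{|n|\,\Omega\,s^{2M}}\right].
\]
A small $s$ independent of $M$ makes $\zeta_m=K\|g\|_{(m)}<\rho/2$ for $|m|\ge e^{c_2M}$. Equation~\eqref{far} with $\chi=0$ gives the claim.

For the lower bound, let $k_M$ be the convolution of the drive of (II) with the normalized kernel $\cos^{2M}(\pi\tau/T)$. It has $M$ harmonics and zero mean. The average of $\cos^{2M}$ is at least $1/(2M+1)$. At times farther than $t_0$ from all jumps we therefore have $|k_M-k|\le2(2M+1)\cos^{2M}(\pi t_0/T)$. Take a smooth, compactly supported $0\le\psi\le1$ that equals $1$ on $[-1,1]$, and put
\[
f=a\,\psi(x/R)\left(e^{ik_Mx}-e^{ikx}\right),\qquad R\ge1 .
\]
Its Fourier transform is a difference of two translates of $aR\hat\psi(R\,\cdot)$, so $\|f\|_F\le K\min(1,R|k_M-k|)$. Fix a small $t_0$, and then take $R=e^{cM}$ with a small $c>0$. For large $M$ we have $\int_0^T\|f\|_F\le\delta$. By (II), the pump $ae^{ikx}+f$ transports the soliton started at $X_0=0$.

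This pump coincides with $ae^{ik_Mx}$ for $|x|\le R$. Let $B_n$ be the difference of the solutions for the two pumps with the same initial data. By \eqref{apriori},
\[
|\dot B_n|\le K\left(|B_{n-1}|+|B_n|+|B_{n+1}|\right)+2a\,\mathbf 1_{|n|>R/h},
\]
where $K$ may now depend on $h$ but not on $M$. Gronwall's inequality for $\sup_n|B_n|e^{\max(0,R/h-|n|)}$ gives $|B_n|\le Ke^{K\tau+|n|-R/h}$. The two fields therefore agree on $|x|\le R/2$, up to an error exponentially small in $R$, for a time proportional to $R$. During this time the soliton covers a distance proportional to $e^{cM}$, which proves (III).

The construction has limits. It yields a small velocity and no numerical value for the required coupling $h_0^{-2}$, so (II) makes no claim about the particular couplings simulated in Ref.~\cite{GDF}. Some lower bound on $C$ is unavoidable for transport from every starting point. The resonator $n=0$ always sees a constant pump, and if it is bistable, then by \eqref{apriori} a sufficiently weak coupling cannot remove it from a stable state. For dark solitons we have assumed stability and not proved it. Also, (II) requires commensurate tilts, since a fixed error in an angle is not small in the norm $\|\cdot\|_F$.

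In conclusion, symmetry breaking alone does not make a lasting cavity soliton ratchet in an array. The beam must also come to rest, and its sweeps must obey \eqref{sweep}. With finitely many harmonics the range is finite and at best exponential in their number. A periodic sequence of brief, small flicks removes this restriction. It moves any stable symmetric soliton indefinitely, from any position, with the quantized velocity \eqref{vel}. Since no Peierls--Nabarro potential is involved, the same drive serves strongly coupled arrays and continuous cavities.

\end{document}
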